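\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Beurling slowly varying functions and uniform convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive function $\ph(x)=o(x)$ is Beurling slowly varying if $\ph(x+t\ph(x))/\ph(x)\to1$ as $x\to\infty$ for each real $t$. It is self-neglecting if the convergence is locally uniform in $t$. In 1976 Bloom proved that the two notions agree for continuous functions, which left the problem of whether measurability, or the Baire property, is enough. We solve both forms of this problem, and the answers are opposite. Every Beurling slowly varying function with the Baire property, in particular every Borel one, is self-neglecting. On the other hand, there is a Lebesgue measurable Beurling slowly varying function for which the convergence is not uniform on any interval. Finally, we show that a Lebesgue measurable Beurling slowly varying function $\ph$ is self-neglecting exactly when $1/\ph$ is locally integrable on some half-line. The category theorem is obtained by the method of overlapping cones which Banakh and Maslyuchenko used for linearly continuous functions.
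\end{abstract}
\maketitle

\section{Introduction}

Karamata's theory of regular variation rests on the Uniform Convergence Theorem: if a positive function $\ell$ satisfies $\ell(tx)/\ell(x)\to1$ as $x\to\infty$ for every $t>0$, then the convergence is locally uniform in $t$, provided that $\ell$ is Lebesgue measurable or has the Baire property. Some such assumption is necessary; see \cite{KAB} and \cite[\S1.2]{BGT}.

Beurling's extension of Wiener's Tauberian theorem involves another kind of slow variation, in which the function itself sets the scale of the increments; see \cite[\S IV.11]{Kor}. For a function $\ph:\R\to(0,\infty)$ we write
$$r(x,t)=\frac{\ph(x+t\ph(x))}{\ph(x)}.$$
Only large values of $x$ matter, so a function given on a half-line may be extended to $\R$ by a constant. A function $\ph:\R\to(0,\infty)$ with $\ph(x)=o(x)$ as $x\to\infty$ is called
\begin{itemize}
\item {\em Beurling slowly varying} if $\lim_{x\to\infty}r(x,t)=1$ for every $t\in\R$;
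\item {\em self-neglecting} if this convergence is uniform in $t$ on every bounded set.
\end{itemize}
No measurability is included in these definitions. We say that $\ph$ has the {\em Baire property} if the preimage of each open set differs from an open set by a meager set.

Bloom \cite{Bloom} proved that every continuous Beurling slowly varying function is self-neglecting. Textbook accounts are given in \cite[\S2.11]{BGT} and \cite[\S IV.11]{Kor}. This left the problem of whether continuity can be weakened, as in Karamata's theory, to measurability or to the Baire property. The closest earlier result is due to Bingham and Ostaszewski \cite{BO}, who discuss the problem in detail. They obtain Bloom's conclusion for measurable functions and for functions with the Baire property, assuming in addition the Darboux (intermediate value) property. Ostaszewski \cite{Ost} extended the theory to limits other than $1$. We know of no work that decides either form of the problem without an additional hypothesis.

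The category form has an affirmative answer, which is proved in Section~\ref{s:baire}.

\begin{thm}\label{t:baire}
Every Beurling slowly varying function with the Baire property is self-neglecting.
\end{thm}

\begin{cor}\label{c:borel}
Every Borel measurable Beurling slowly varying function is self-neglecting.
\end{cor}

The idea of the proof comes from the paper \cite{BM} of Banakh and Maslyuchenko on functions that are continuous on every line. Their argument has two steps. First, an estimate that holds along a non-meager set of directions spreads to a comeager part of an open cone \cite[Lemma 3.4]{BM}. Second, one cone serves many vertices, and cones at nearby vertices overlap, so the values at these vertices can be compared \cite[\S4]{BM}. For us the cone at $x$ is the interval $x+\ph(x)J$, where $J$ is an open interval that does not depend on $x$.

The difficulty in Bloom's problem is to compare $\ph(x)$ with $\ph(y)$ when $y$ is close to $x$ and $\ph(y)/\ph(x)$ is close to zero. The Darboux property avoids this case by supplying points where the ratio has an intermediate value. Cones handle it directly, because comeager subsets of two overlapping open intervals meet however different the lengths of the intervals are. Sets of nearly full measure do not behave in this way, and in fact the measure form of the problem has a negative answer.

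\begin{thm}\label{t:example}
There is a Lebesgue measurable Beurling slowly varying function $\ph:\R\to(0,2)$ such that
$$\liminf_{x\to\infty}\,\inf_{t\in J}r(x,t)=0$$
for every non-empty open interval $J$. In particular, $\ph$ is not self-neglecting.
\end{thm}

Theorem~\ref{t:example} is proved in Section~\ref{s:example}, within ZFC. The axiom of choice cannot be avoided. Indeed, the proof of Theorem~\ref{t:baire} needs only dependent choice (DC), and by Shelah \cite{Shelah}, if ZF is consistent, then so is ZF+DC together with the statement that all sets of reals have the Baire property.

Our last result describes exactly when a measurable function can fail to be self-neglecting. Its proof, given in Section~\ref{s:measure}, stays close to Bloom's methods.

\begin{thm}\label{t:measure}
For a Lebesgue measurable Beurling slowly varying function $\ph$ the following conditions are equivalent:
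\begin{enumerate}
\item $\ph$ is self-neglecting;
\item $1/\ph$ is locally bounded on some half-line $[m,\infty)$;
\item $1/\ph$ is locally integrable on some half-line $[m,\infty)$.
\end{enumerate}
\end{thm}

Throughout, $\N=\{1,2,\dots\}$ and $\R^*=\R\setminus\{0\}$.

\section{Proof of Theorem~\ref{t:baire}}\label{s:baire}

We shall often use the following consequence of $\ph(x)=o(x)$: if $x_n\to\infty$ and $(t_n)$ is bounded, then $x_n+t_n\ph(x_n)\to\infty$.

\begin{lem}\label{l:reduction}
If a Beurling slowly varying function $\ph$ is not self-neglecting, then there are sequences $x_n\to\infty$ and $t_n\to t\in\R$ such that $r(x_n,t_n)\to\lambda$ for some $\lambda\in[0,1)$.
\end{lem}

\begin{proof}
The failure of uniformity gives $x_n\to\infty$ and a bounded sequence $(t_n)$ with $r(x_n,t_n)\to\lambda\in[0,\infty]\setminus\{1\}$. If $\lambda>1$, put $y_n=x_n+t_n\ph(x_n)$ and $s_n=-t_n/r(x_n,t_n)$. Then $y_n\to\infty$, the sequence $(s_n)$ is bounded, and $y_n+s_n\ph(y_n)=x_n$. Hence $r(y_n,s_n)=1/r(x_n,t_n)\to1/\lambda\in[0,1)$. So we may assume that $\lambda<1$, and it remains to pass to a subsequence along which $(t_n)$ converges.
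\end{proof}

The next lemma is the counterpart of \cite[Lemma 3.4]{BM}.

\begin{lem}\label{l:cone}
Let $\ph$ be a Beurling slowly varying function with the Baire property, and let $\e>0$. There are $m\in\N$ and a non-empty open interval $J$ such that for every $x\ge m$ the inequalities
$$(1-\e)\ph(x)\le\ph(z)\le(1+\e)\ph(x)$$
hold for all $z$ in a comeager subset of the interval $x+\ph(x)J$.
\end{lem}

\begin{proof}
The sets
$$T_m=\{t\in\R:|r(x,t)-1|\le\e\text{ for all }x\ge m\},\qquad m\in\N,$$
cover $\R$, so some $T_m$ is not meager. Let $U$ be the union of all open intervals with rational endpoints that meet $T_m$ in a meager set. Then $T_m\cap U$ is meager, so $U$ is not dense. Choose a non-empty open interval $J$ disjoint from $U$. The set $T_m$ is non-meager in every non-empty open subinterval of $J$.

Fix $x\ge m$. The set $B=\{t\in J:|r(x,t)-1|>\e\}$ has the Baire property and misses $T_m$. If $B$ were not meager, it would be comeager in some open subinterval of $J$, and so would meet $T_m$. Thus $B$ is meager, and $x+\ph(x)(J\setminus B)$ is the required set.
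\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:baire}]
Suppose that $\ph$ is not self-neglecting. Take $x_n$, $t_n$, $t$, $\lambda$ from Lemma~\ref{l:reduction} and put $y_n=x_n+t_n\ph(x_n)$. Choose $\e>0$ with $(1+\e)\lambda<1-\e$, take $m$ and $J$ from Lemma~\ref{l:cone}, and fix $\tau\in J$.

We move the vertex $x_n$ so that its cone meets the cone at $y_n$. Put
$$s=t+\lambda\tau-\tau\quad\text{and}\quad x_n'=x_n+s\ph(x_n).$$
Since $s$ does not depend on $n$, we have $\ph(x_n')/\ph(x_n)=r(x_n,s)\to1$. Therefore
$$\frac{y_n+\tau\ph(y_n)-x_n'}{\ph(x_n')}=\frac{t_n+\tau\, r(x_n,t_n)-s}{r(x_n,s)}\longrightarrow t+\lambda\tau-s=\tau\in J.$$
Hence for large $n$ we have $x'_n,y_n\ge m$, and the open intervals $x_n'+\ph(x_n')J$ and $y_n+\ph(y_n)J$ both contain the point $y_n+\tau\ph(y_n)$. By Lemma~\ref{l:cone} and the Baire theorem, their intersection contains a point $z_n$ with
$$(1-\e)\ph(x_n')\le\ph(z_n)\le(1+\e)\ph(y_n).$$
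Dividing by $\ph(x_n)$ and letting $n\to\infty$, we get $1-\e\le(1+\e)\lambda$, contrary to the choice of $\e$.
\end{proof}

\section{Proof of Theorem~\ref{t:example}}\label{s:example}

The function $\ph$ will be small on a set $P$, which fills a sequence of short intervals up to a null set, and close to $1$ outside $P$. For each fixed $t$ and all large $x$, the map $x\mapsto x+t\ph(x)$ has to preserve both $P$ and its complement. We arrange this by taking all the affine functions $t\mapsto x+t\ph(x)$ that matter from one generic family. Four lemmas are needed. The first two produce the family, in the spirit of K\"orner's construction of Besicovitch sets \cite{Korner} and Mycielski's construction of independent sets \cite{Myc}. The other two assign to each $t$ a stage from which $P$ can be preserved.

Let $Z$ be the topological sum of Cantor sets $Z_i$, $i\in\N$. Fix a continuous function $p:Z\to\R$ with $p(Z_i)=[-i,i]$ for all $i$. For a non-empty compact open set $U\subset Z$, let $C_+(U)$ be the space of continuous functions $U\to(0,\infty)$ with the topology of uniform convergence. We identify the set of continuous functions $v:Z\to(0,\infty)$ with the Polish space $\mathcal V=\prod_iC_+(Z_i)$. Each $v\in\mathcal V$ determines affine bijections
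$$L_z:\R\to\R,\qquad L_z(u)=p(z)+u\,v(z),\qquad z\in Z.$$

A {\em scheme} $S$ of length $m\ge0$ with $l\ge1$ roots consists of
\begin{itemize}
\item a rational number $\delta>0$;
\item pairwise disjoint non-empty compact open sets $U_1,\dots,U_m\subset Z$;
\item signs $\sigma_j\in\{1,-1\}$ and integers $i_j$ with $-l<i_j<j$, for $1\le j\le m$.
\end{itemize}
There are countably many schemes. Given $v\in\mathcal V$ and a tuple of roots $q=(u_{1-l},\dots,u_0)\in(\R^*)^l$, let $A_S(v,q)$ be the set of all $(u_1,\dots,u_m)\in\R^m$ for which there are points $z_j\in U_j$ with
\begin{equation}\label{e:scheme}
u_j=L_{z_j}^{\sigma_j}(u_{i_j})\quad\text{and}\quad|u_j|\ge\delta\qquad(1\le j\le m).
\end{equation}
This set depends on $v$ only through the restrictions $v_j=v|_{U_j}$.

\begin{lem}\label{l:scheme}
Let $S$ be a scheme as above and let $\Omega\subset\R^m$ be open and dense.
\begin{enumerate}
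\item The condition $A_S(v,q)\subset\Omega$ defines an open set of tuples $(v_1,\dots,v_m,q)$.
\item For each fixed $q\in(\R^*)^l$, it defines a dense subset of $C_+(U_1)\times\dots\times C_+(U_m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equations in \eqref{e:scheme} define $u=(u_1,\dots,u_m)$ as a continuous function of $(v_1,\dots,v_m,q,z_1,\dots,z_m)$. The set where $u\notin\Omega$ and all $|u_j|\ge\delta$ is closed. So is its projection along the compact factor $U_1\times\dots\times U_m$, and this projection is the complement of the set in question.

(2) We use induction on $m$, for all $l$ at once. The case $m=0$ is trivial, so let $m\ge1$. For $d\in\R$ put $\Omega_d=\{w\in\R^{m-1}:(d,w)\in\Omega\}$, and let $D$ be the set of those $d$ for which $\Omega_d$ is dense. For each non-empty $B$ from a countable base of $\R^{m-1}$, the set $\{d:\Omega_d\cap B\ne\emptyset\}$ is open and dense. Hence $D$ is dense in $\R$.

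Let $(v_1,\dots,v_m)$ be given. The number $c=u_{i_1}$ is one of the roots, so $c\neq0$. Consider the continuous function $h(z)=L_z^{\sigma_1}(c)$ on $U_1$. We claim that after an arbitrarily small change of $v_1$, the set
$$F=h(U_1)\setminus(-\delta,\delta)$$
is a finite subset of $D$. Note that a continuous real function on a compact open subset of $Z$ is a uniform limit of continuous functions with finitely many values, all in $D$.

If $\sigma_1=1$, then $h=p+cv_1$. Take such an approximation $h'$ of $h$ and replace $v_1$ by $(h'-p)/c$. If $\sigma_1=-1$, then $h=(c-p)/v_1$. Choose a compact open set $U'\subset U_1$ with $\{|h|\ge\delta\}\subset U'\subset\{h\ne0\}$, and take such an approximation $h'$ of $h|_{U'}$. Replace $v_1$ by $(c-p)/h'=v_1h/h'$ on $U'$, and keep it unchanged on $U_1\setminus U'$, where $|h|<\delta$. In both cases the new function is positive and as close to $v_1$ as we wish when $h'$ is close enough to $h$. This proves the claim.

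Fix the new $v_1$. For $d\in F$, delete the first step of $S$ and regard $u_1=d$ as an additional root. This gives a scheme $S'$ of length $m-1$ with the sets $U_2,\dots,U_m$. By (1) and the inductive hypothesis, the condition $A_{S'}(v,(q,d))\subset\Omega_d$ holds for an open dense set of tuples $(v_2,\dots,v_m)$. As $F$ is finite, an arbitrarily small change of $(v_2,\dots,v_m)$ makes it hold for all $d\in F$. Then $A_S(v,q)\subset\Omega$.
\end{proof}

For a given $v$, a {\em tree with root $t$} is a sequence $u_0=t,u_1,\dots,u_m$ in $\R^*$ such that $u_j=L_{z_j}^{\pm1}(u_{i_j})$ for $1\le j\le m$, where $0\le i_j<j$ and the points $z_1,\dots,z_m\in Z$ are pairwise distinct. We call these points the {\em labels} of the tree. The definition does not require the terms $u_j$ to be distinct.

\begin{lem}\label{l:generic}
There are $v\in\mathcal V$, a dense $G_\delta$-set $G\subset\R^*$ and a Lebesgue null set $N\subset\R$ with the following properties.
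\begin{enumerate}
\item $L_z(t)\in N$ for all $z\in Z$ and $t\in G$.
\item For every tree $u_0,\dots,u_m$ with root in $G$, the tuple $(u_1,\dots,u_m)$ is not a zero of any non-zero polynomial with integer coefficients.
\item Let $B\subset\R$ be a Borel set, and let $H\subset\R\times(0,\infty)$ be an open set whose projection to the first coordinate contains $B$. Then there is a Borel function on $B$ whose graph lies in $H\cap\Gamma$, where $\Gamma=\{(p(z),v(z)):z\in Z\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose open dense sets $\Omega^{(n)}\subset\R$ of measure less than $1/n$, and put $N=\{0\}\cup\bigcap_n\Omega^{(n)}$. Let $\mathcal O$ be the countable family consisting of these sets and of all sets $\{u\in\R^m:Q(u)\ne0\}$, where $m\in\N$ and $Q$ is a non-zero polynomial with integer coefficients. Call a pair $(S,\Omega)$ admissible if $S$ is a scheme with one root, of length $m$ say, and $\Omega\in\mathcal O$ is a subset of $\R^m$.

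By Lemma~\ref{l:scheme}, the set $\{v\in\mathcal V:A_S(v,q)\subset\Omega\}$ is open and dense for every admissible pair and every $q\in\Q\setminus\{0\}$. For $n\in\N$ and a non-empty open interval $J\subset(0,\infty)$ with rational endpoints, the set
\begin{equation}\label{e:dense}
\{v\in\mathcal V:v(Z_i)\subset J\text{ for some }i\ge n\}
\end{equation}
is also open and dense in the product topology. Fix $v$ in the intersection of all these sets, and let
$$G=\{t\in\R^*:A_S(v,t)\subset\Omega\text{ for all admissible pairs }(S,\Omega)\}.$$
This set contains $\Q\setminus\{0\}$ and is of type $G_\delta$ by Lemma~\ref{l:scheme}(1).

Distinct points of $Z$ have disjoint compact open neighborhoods. So for every tree $u_0,\dots,u_m$ there is a scheme $S$ with one root such that $(u_1,\dots,u_m)\in A_S(v,u_0)$. This gives (2), and the case $m=1$ gives (1).

To prove (3), define $g_i(x)=\min\{v(z):z\in Z_i,\ p(z)=x\}$ for $x\in[-i,i]$. The function $g_i$ is lower semicontinuous and its graph lies in $\Gamma$. Since $v$ belongs to the sets \eqref{e:dense}, the set $\{g_i(x):i\ge|x|\}$ is dense in $(0,\infty)$ for every $x$. For $x\in B$ let $i(x)$ be the least $i\ge|x|$ with $(x,g_i(x))\in H$. Then $x\mapsto g_{i(x)}(x)$ is the required Borel function.
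\end{proof}

From now on $v$, $G$, $N$ and $\Gamma$ are fixed. Let $X_1,Y_1,X_2,Y_2,\dots$ be pairwise disjoint subsets of $Z$, to be specified later. For $t\in G$, $s\in\R^*$ and $k\in\N$ we write
\begin{equation}\label{e:edge}
t\to_k s\quad\text{if}\quad L_\xi(t)=L_\eta(s)\ne0\ \text{ for some }\xi\in X_k,\ \eta\in Y_k.
\end{equation}

\begin{lem}\label{l:neighbors}
Let $k\ne l$.
\begin{enumerate}
\item No pair $(t,s)$ satisfies both $t\to_ks$ and $t\to_ls$.
\item For any $t,t'\in G$ there are only finitely many $s\in\R^*$ with $t\to_ks$ and $t'\to_ls$.
\item For any $s,s'\in\R^*$ there are only finitely many $t\in G$ with $t\to_ks$ and $t\to_ls'$.
\end{enumerate}
\end{lem}

\begin{proof}
If both relations in (1) hold, with witnesses $\xi,\eta$ and $\xi',\eta'$, then these four points are distinct. So $t,\ L_\xi(t),\ s,\ L_{\xi'}(t),\ s$ is a tree with $u_2=u_4$, which contradicts Lemma~\ref{l:generic}(2).

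Suppose that (2) or (3) fails. In either case we obtain numbers $a_0^n,\dots,a_4^n\in\R^*$ and points $z_1^n,\dots,z_4^n\in Z$, for $n\in\N$, such that
$$L_{z_1^n}(a_0^n)=a_1^n=L_{z_2^n}(a_2^n),\qquad L_{z_3^n}(a_2^n)=a_3^n=L_{z_4^n}(a_4^n).$$
Here $a_0^n=a_0$ and $a_4^n=a_4$ do not depend on $n$, and the numbers $a_2^n$ are pairwise distinct. If (2) fails, then $a_0\in G$ and $(z_1^n,\dots,z_4^n)\in X_k\times Y_k\times Y_l\times X_l$. If (3) fails, then $a_2^n\in G$ and $(z_1^n,\dots,z_4^n)\in Y_k\times X_k\times X_l\times Y_l$. In both cases, points $z_j^n$ with different lower indices are distinct.

After passing to a subsequence, each of the four sequences $\mathbf z_j=(z_j^n)_{n\in\N}$ is either constant or injective. Since the $a_2^n$ are distinct, at least one of $\mathbf z_1,\mathbf z_2$ is injective, and so is at least one of $\mathbf z_3,\mathbf z_4$.

List the numbers $a_0^1,\dots,a_4^1$, starting from one that lies in $G$ and moving outwards. They form a tree with labels $z_1^1,\dots,z_4^1$. For $n=2,3,4$ we enlarge this tree as follows.
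\begin{itemize}
\item If $\mathbf z_1$ is injective, append the term $a_1^n=L_{z_1^n}(a_0)$; otherwise $a_1^n=a_1^1$ is already present. Then, if $\mathbf z_2$ is injective, append the term $L_{z_2^n}^{-1}(a_1^n)$. Let $b_n$ be the last term appended.
\item If $\mathbf z_4$ is injective, append the term $a_3^n=L_{z_4^n}(a_4)$; otherwise $a_3^n=a_3^1$ is already present. Then, if $\mathbf z_3$ is injective, append the term $L_{z_3^n}^{-1}(a_3^n)$. Let $c_n$ be the last term appended.
\end{itemize}
No label is used twice. So the result is a tree with root in $G$, in which $b_2,b_3,b_4,c_2,c_3,c_4$ occupy six different positions other than the root.

Let $\alpha$ be the identity if $\mathbf z_2$ is injective, and $\alpha=L_{z_2^1}^{-1}$ otherwise. Define $\beta$ in the same way from $\mathbf z_3$. These are affine bijections, and $\alpha(b_n)=a_2^n=\beta(c_n)$ for $n=2,3,4$. Hence the three points $(b_n,c_n)$ are collinear, that is,
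$$(b_3-b_2)(c_4-c_2)-(b_4-b_2)(c_3-c_2)=0.$$
This contradicts Lemma~\ref{l:generic}(2).
\end{proof}

The next lemma adapts the argument by which Erd\H os and Hajnal \cite{EH} bound the coloring number of graphs that omit a complete bipartite graph.

\begin{lem}\label{l:color}
Suppose that every edge of a simple graph with vertex set $V$ has exactly one type $k\in\N$. Suppose also that for all $a,b\in V$ and $k\ne l$, the set $M(a,b,k,l)$ of vertices joined to $a$ by an edge of type $k$ and to $b$ by an edge of type $l$ is finite. Then there is a function $\nu:V\to\N$ such that $k<\max\{\nu(a),\nu(b)\}$ for every edge $\{a,b\}$ of type $k$.
\end{lem}

\begin{proof}
We use induction on $\kappa=|V|$, noting that the hypothesis passes to induced subgraphs. If $V$ is countable, enumerate it, and choose $\nu(a)$ larger than the types of the finitely many edges from $a$ to earlier vertices.

Let $\kappa$ be uncountable and $V=\{a_\alpha:\alpha<\kappa\}$. Call a set $F\subset V$ saturated if $M(a,b,k,l)\subset F$ whenever $a,b\in F$ and $k\ne l$. Let $V_\alpha$ be the least saturated set containing $\{a_\beta:\beta<\alpha\}$. Then $|V_\alpha|\le\max\{|\alpha|,\aleph_0\}<\kappa$ and $V_0=\emptyset$, and $V_\alpha=\bigcup_{\beta<\alpha}V_\beta$ for limit $\alpha$. So the layers $V_{\alpha+1}\setminus V_\alpha$ partition $V$. The inductive hypothesis gives a suitable function $\nu_\alpha$ on each layer.

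Let $a\in V_{\alpha+1}\setminus V_\alpha$. Since $V_\alpha$ is saturated, all edges from $a$ to $V_\alpha$ have the same type. Denote it by $k(a)$, with $k(a)=0$ if there are no such edges, and put $\nu(a)=\max\{\nu_\alpha(a),k(a)+1\}$. For an edge inside a layer the required inequality follows from the choice of $\nu_\alpha$. For an edge between two layers it holds at the endpoint in the later layer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
Write $G=\bigcap_kO_k$, where $O_1\supset O_2\supset\cdots$ are open dense subsets of $\R^*$.

\smallskip
{\em Step 1: two Borel functions.} Fix $k\in\N$. The open intervals $\tau\cdot(1,1+\frac1k)$, $\tau\in O_k$, cover $\R^*$. By compactness there is a finite set $F_k\subset O_k$ such that those with $\tau\in F_k$ cover $\{d:\frac1{2k}\le|d|\le2k+1\}$. Choose $\e_k\in(0,\frac1{2k})$ so small that
\begin{equation}\label{e:eps}
\{t\in\R:\dist(t,F_k)<2\e_k\}\subset O_k,
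\end{equation}
and put
$$I_k=\{x:|x-10^k|<\e_k\},\qquad D_k=\{x:\tfrac1{2k}\le|x-10^k|\le2k+1\}.$$
The sets $I_1,D_1,I_2,D_2,\dots$ are pairwise disjoint subsets of $(0,\infty)$.

By the choice of $F_k$, for each $x\in D_k$ there is $w\in(1,1+\frac1k)$ with $(10^k-x)/w\in F_k$. So Lemma~\ref{l:generic}(3) gives a Borel function $f$ on $\bigcup_kD_k$, with graph in $\Gamma$, such that
\begin{equation}\label{e:f}
1<f(x)<1+\frac1k\quad\text{and}\quad\dist\Big(\frac{10^k-x}{f(x)},F_k\Big)<\e_k\qquad(x\in D_k).
\end{equation}
Put $f=1$ on the rest of $\R$. Then $1\le f<2$, and $f(x)\to1$ as $x\to\infty$.

For $x\in I_k$ let $\rho(x)=\dist(x,\R\setminus I_k)$. The same lemma gives a Borel function $g$ on $\bigcup_kI_k$, with graph in $\Gamma$, such that
\begin{equation}\label{e:g}
\frac{\rho(x)}k<g(x)<\Big(1+\frac1k\Big)\frac{\rho(x)}k\qquad(x\in I_k).
\end{equation}
In particular, $0<g<1/k^2$ on $I_k$.

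\smallskip
{\em Step 2: the stages.} Use $X_k=p^{-1}(D_k)$ and $Y_k=p^{-1}(I_k)$ in \eqref{e:edge}. Form a bipartite graph on the disjoint union of a copy of $G$ and a copy of $\R^*$, joining $t$ to $s$ by an edge of type $k$ when $t\to_ks$. By Lemma~\ref{l:neighbors}, this graph satisfies the hypotheses of Lemma~\ref{l:color}. Let $\nu$ be the resulting function.

For each $t\in\R^*$ choose $n(t)\in\N$ that is at least $|t|$, at least $1/|t|$, and at least the value of $\nu$ at each copy of $t$. If $t\notin G$, take $n(t)$ so large that also $t\notin O_{n(t)}$. The sets
$$T_k=\{t\in\R^*:n(t)\le k\}$$
increase to $\R^*$ and have the following properties:
\begin{itemize}
\item[(a)] $1/k\le|t|\le k$ for $t\in T_k$;
\item[(b)] $T_k\cap O_k\subset G$;
\item[(c)] there are no $t\in T_k\cap G$ and $s\in T_k$ with $t\to_ks$.
\end{itemize}

\smallskip
{\em Step 3: the function $\ph$.} Put
$$W_k=I_k\cap\{x+tf(x):x\in\R,\ t\in T_k\},\qquad P_k=I_k\setminus W_k,\qquad P=\bigcup_kP_k.$$
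Define $\ph=g$ on $P$ and $\ph=f$ on $\R\setminus P$. Then $0<\ph<2$, so $\ph(x)=o(x)$. We claim that
\begin{equation}\label{e:W}
W_k\subset\{L_\xi(t):\xi\in X_k,\ t\in T_k\cap G\}.
\end{equation}
Indeed, let $w=x+tf(x)\in I_k$ with $t\in T_k$. By (a) we have $\frac1k\le|w-x|\le2k$, and hence $x\in D_k$. Moreover,
$$\Big|t-\frac{10^k-x}{f(x)}\Big|=\frac{|w-10^k|}{f(x)}<\e_k.$$
Now \eqref{e:f} and \eqref{e:eps} give $t\in O_k$, so $t\in G$ by (b). Finally, $(x,f(x))=(p(\xi),v(\xi))$ for some $\xi\in X_k$, and then $w=L_\xi(t)$. This proves \eqref{e:W}.

By Lemma~\ref{l:generic}(1), each $W_k$ lies in the null set $N$. Therefore $P_k$ has full measure in $I_k$, and $\ph$ is Lebesgue measurable.

\smallskip
{\em Step 4: pointwise convergence.} Since $r(x,0)=1$, it is enough to consider a fixed $s\in\R^*$. Choose $k_0>2|s|$ with $s\in T_{k_0}$.

First let $x\notin P$ and $y=x+s\ph(x)=x+sf(x)$. If $y\in I_k$ with $k\ge k_0$, then $y\in W_k$ by definition. If $x$ is large, then $y\notin I_k$ for all $k<k_0$. Thus for all large $x\notin P$ we have $y\notin P$ and $r(x,s)=f(y)/f(x)$. This ratio tends to $1$ as $x\to\infty$.

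Now let $x\in P_k$ with $k\ge k_0$, and $y=x+s\ph(x)=x+sg(x)$. By \eqref{e:g},
$$|y-x|\le\frac{2|s|}k\,\rho(x)<\rho(x),$$
so $y\in I_k$. Also $y=L_\eta(s)$ for some $\eta\in Y_k$, because the graph of $g$ lies in $\Gamma$. If $y$ belonged to $W_k$, then \eqref{e:W} would give $t\in T_k\cap G$ with $t\to_ks$, contrary to (c). Hence $y\in P_k$ and $r(x,s)=g(y)/g(x)$. As $|\rho(y)-\rho(x)|\le|y-x|$, it follows from \eqref{e:g} that
$$\Big(1-\frac{2|s|}k\Big)\Big(1+\frac1k\Big)^{-1}\le r(x,s)\le\Big(1+\frac{2|s|}k\Big)\Big(1+\frac1k\Big).$$
When $x\to\infty$ in $P$, the index $k$ tends to infinity and both bounds tend to $1$. So $\ph$ is Beurling slowly varying.

\smallskip
{\em Step 5: failure of uniformity.} Let $J$ be a non-empty open interval and $\tau\in J\setminus\{0\}$. Choose $y_k\in P_k$ and put $x_k=y_k-\tau$. For large $k$ the point $x_k$ lies outside $\bigcup_lI_l$, so $\ph(x_k)=f(x_k)\to1$. Hence $t_k=\tau/\ph(x_k)\in J$ for large $k$, while
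$$r(x_k,t_k)=\frac{g(y_k)}{f(x_k)}<\frac1{k^2}.$$
This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:measure}}\label{s:measure}

In this section $\ph$ is a Lebesgue measurable Beurling slowly varying function and $\mu$ is Lebesgue measure. The dominated convergence theorem, applied along arbitrary sequences $x_n\to\infty$, shows that
\begin{equation}\label{e:inmeasure}
\lim_{x\to\infty}\mu\{t\in[-R,R]:|r(x,t)-1|>\e\}=0\qquad\text{for all }R,\e>0.
\end{equation}
The following lemma is essentially the part of Bloom's argument \cite{Bloom} that does not use continuity; compare \cite{BO}. We include the proof for completeness.

\begin{lem}\label{l:gap}
If $x_n\to\infty$, the sequence $(t_n)$ is bounded, and $r(x_n,t_n)\to\lambda$, then $\lambda\notin(0,1)$.
\end{lem}

\begin{proof}
Suppose that $0<\lambda<1$, and choose $\e>0$ with $(1+\e)\lambda<1-\e$. Put $y_n=x_n+t_n\ph(x_n)$ and $R=1+\sup_n|t_n|$. The interval $K_n=[y_n,y_n+\ph(y_n)]$ has length $(\lambda+o(1))\ph(x_n)$, and for large $n$ it lies in $x_n+\ph(x_n)[-R,R]$. By \eqref{e:inmeasure}, applied at $x_n$ and at $y_n$, all $z\in K_n$ outside a set of measure $o(\ph(x_n))$ satisfy
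$$(1-\e)\ph(x_n)\le\ph(z)\le(1+\e)\ph(y_n).$$
Since $\lambda>0$, such points $z$ exist for large $n$. Thus $1-\e\le(1+\e)\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:measure}]
If $\ph$ is self-neglecting, then for all large $x$ we have $\ph\ge\ph(x)/2$ on the neighborhood $[x-\ph(x),x+\ph(x)]$ of $x$. This proves $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is clear.

Assume (3). Using \eqref{e:inmeasure}, increase $m$ so that
\begin{equation}\label{e:half}
r(y,1)\le2\quad\text{and}\quad\mu\{t\in[0,1]:r(y,t)\le2\}\ge\tfrac12\qquad(y\ge m).
\end{equation}
For $y\ge m$ we then have
$$\int_y^{y+\ph(y)}\frac{du}{\ph(u)}=\int_0^1\frac{dt}{r(y,t)}\ge\frac14.$$
By local integrability, the orbit of every point of $[m,\infty)$ under the map $y\mapsto y+\ph(y)$ increases to infinity.

Suppose that $\ph$ is not self-neglecting. By Lemmas~\ref{l:reduction} and~\ref{l:gap}, there are $x_n\to\infty$ and a bounded sequence $(t_n)$ with $r(x_n,t_n)\to0$. Put $y_n=x_n+t_n\ph(x_n)$. We may assume that $y_n\ge m$ and $\ph(y_n)\le\ph(x_n)/8$ for all $n$. Let $E_n$ be the finite set of points of the orbit of $y_n$ that lie in $[y_n,y_n+\ph(x_n)]$.

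If some $z\in E_n$ satisfies $\ph(z)>\ph(x_n)/8$, then by the first inequality in \eqref{e:half} the least such $z$ satisfies $\frac18<\ph(z)/\ph(x_n)\le\frac14$. Since $(z-x_n)/\ph(x_n)\in[t_n,t_n+1]$, Lemma~\ref{l:gap} shows that this happens for only finitely many $n$. So $\ph\le\ph(x_n)/8$ on $E_n$ for all large $n$.

For these $n$ the intervals $[z,z+\ph(z))$, $z\in E_n$, are pairwise disjoint, cover $[y_n,y_n+\ph(x_n)]$, and lie in $[y_n,y_n+2\ph(x_n)]$. By the second inequality in \eqref{e:half}, we have $\ph\le\ph(x_n)/4$ on at least half of each of them. Consequently,
$$\mu\{t\in[t_n,t_n+2]:r(x_n,t)\le\tfrac14\}\ge\tfrac12$$
for all large $n$. This contradicts \eqref{e:inmeasure} and proves $(3)\Rightarrow(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} T.~Banakh, O.~Maslyuchenko, {\em Linearly continuous functions and $F_\sigma$-measurability}, Eur. J. Math. {\bf 6} (2020), 37--52. Numbering refers to the arXiv version (2019).

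\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels, {\em Regular Variation}, Cambridge University Press, 1987.

\bibitem{BO} N.~H.~Bingham, A.~J.~Ostaszewski, {\em Beurling slow and regular variation}, Trans. London Math. Soc. {\bf 1} (2014), 29--56.

\bibitem{Bloom} S.~Bloom, {\em A characterization of B-slowly varying functions}, Proc. Amer. Math. Soc. {\bf 54} (1976), 243--250.

\bibitem{EH} P.~Erd\H os, A.~Hajnal, {\em On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. {\bf 17} (1966), 61--99.

\bibitem{Kor} J.~Korevaar, {\em Tauberian Theory. A Century of Developments}, Springer, 2004.

\bibitem{KAB} J.~Korevaar, T.~van Aardenne-Ehrenfest, N.~G.~de Bruijn, {\em A note on slowly oscillating functions}, Nieuw Arch. Wiskunde (2) {\bf 23} (1949), 77--86.

\bibitem{Korner} T.~W.~K\"orner, {\em Besicovitch via Baire}, Studia Math. {\bf 158} (2003), 65--78.

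\bibitem{Myc} J.~Mycielski, {\em Independent sets in topological algebras}, Fund. Math. {\bf 55} (1964), 139--147.

\bibitem{Ost} A.~J.~Ostaszewski, {\em Beurling regular variation, Bloom dichotomy, and the Go\l\c{a}b--Schinzel functional equation}, Aequationes Math. {\bf 89} (2015), 725--744.

\bibitem{Shelah} S.~Shelah, {\em Can you take Solovay's inaccessible away?}, Israel J. Math. {\bf 48} (1984), 1--47.

\end{thebibliography}

\end{document}
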